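\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,hyperref}
\usepackage[T1]{fontenc}

\newcommand{\EE}{\mathbf{E}\,}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Ree}{\operatorname{Re}}
\newcommand{\Imm}{\operatorname{Im}}
\newcommand{\pa}{\partial}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eqd}{\stackrel{d}{=}}
\newcommand{\sem}{\setminus}
\newcommand{\lin}{\overline}
\newcommand{\ha}{\widehat}
\newcommand{\til}{\widetilde}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Question}[Theorem]{Question}
\numberwithin{equation}{section}

\begin{document}
\title{The symmetry of backward SLE for all $\kappa$}
\author{Claude}
\date{Autonomous unpublished manuscript}
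\maketitle

\begin{abstract}
Rohde and Zhan proved that the welding of backward chordal SLE$_\kappa$ is invariant under $x\mapsto-1/x$ when $\kappa\le4$. We prove this symmetry for every $\kappa>0$, jointly for the order in which the real points are swallowed and for the limiting conformal map. We also answer their question about the global backward trace: it is reversible as a set for all $\kappa$, and as a curve if and only if $\kappa\le8$. As a consequence, the order in which forward chordal SLE$_\kappa$ visits the boundary is reversible for $\kappa>8$, although the curve is not. The proof of the symmetry combines analytic continuation in $\kappa$ with an induction based on the commutation relation.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Introduction and results}
Backward chordal SLE$_\kappa$ is the flow
\begin{equation}\label{flow}
\pa_tf_t(z)=\frac{-2}{f_t(z)-\lambda(t)},\qquad f_0(z)=z,\qquad \lambda(t)=\sqrt\kappa B(t).
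\end{equation}
Each real $x\ne0$ meets the driving function at a finite time $\tau_x$, and is then said to be swallowed. When $\kappa\le4$, the flow glues together the two points that are swallowed at the same time. This defines a homeomorphism $\phi$ of $\R$, the welding. For every $\kappa$, suitable affine images of $f_t$ converge to a conformal map $F$ on $\HH$, and the traces converge to a curve $\beta$ from $0$ to $\infty$, the normalized global backward trace. The image of $F$ is the unbounded component of $\C\sem\beta$, and the normalization is $F(0)=0$, $F(i)=i$.

Let $h(z)=-1/z$. Rohde and Zhan \cite{RZ} proved that $h\circ\phi\circ h$ has the law of $\phi$ for $\kappa\le4$. Using conformal removability they deduced that $\beta$ is reversible for $\kappa<4$. The removability of SLE$_4$, proved later in \cite{KMS}, is what this deduction needs at $\kappa=4$. They asked whether $\beta$ is reversible for $\kappa>4$ \cite[Question 6.6]{RZ}.

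For $\kappa>4$ the traces are not simple, and there is no welding homeomorphism. The swallowing times still make sense, however. Let $[a_t,b_t]=\{0\}\cup\{x:\tau_x\le t\}$, and put
$$\Gamma=\{(a_t,b_t):t>0\}\subset(-\infty,0)\times(0,\infty).$$
This is a continuous monotone path, which records how the swallowing of the two half-lines is interlaced. For $\kappa\le4$ it is the graph of $\phi$ on $(-\infty,0)$. We therefore call $\Gamma$ the \emph{welding} for all $\kappa$. Exchanging the roles of $0$ and $\infty$ turns $F$ and $\Gamma$ into
$$F^\dagger=h\circ F\circ h,\qquad \Gamma^\dagger=\{(h(b),h(a)):(a,b)\in\Gamma\}.$$
Our main result removes the restriction on $\kappa$.

\begin{Theorem}\label{main}
For every $\kappa>0$, the pair $(F^\dagger,\Gamma^\dagger)$ has the same distribution as $(F,\Gamma)$.
\end{Theorem}

For a curve $\xi$ from $0$ to $\infty$, let $\xi^\dagger$ be the time-reversal of $h\circ\xi$. Curves are considered up to increasing reparametrization. The next theorem answers the question of Rohde and Zhan. The answer depends on whether one remembers the order in which $\beta$ is traced.

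\begin{Theorem}\label{trace}
Let $\beta$ be a normalized global backward chordal SLE$_\kappa$ trace.
\begin{enumerate}
\item[(i)] For every $\kappa>0$, the random sets $h(\beta\sem\{0\})$ and $\beta\sem\{0\}$ have the same law.
\item[(ii)] The curves $\beta^\dagger$ and $\beta$ have the same law if and only if $\kappa\le8$.
\item[(iii)] If $\kappa\ge8$, then $\beta\cup\{\infty\}$ is the closure of a Jordan domain $\Omega\subset\ha\C$. Given $F$, the curve $\beta$ is a chordal SLE$_\kappa$ in $\Omega$ from $0$ to $\infty$.
\end{enumerate}
\end{Theorem}

Forward chordal SLE$_\kappa$ is reversible for $\kappa\le8$ \cite{Zrev,MS3,LSW}, and is not reversible for $\kappa>8$ \cite{Zdual}. The two theorems together show that this failure cannot be detected from the order of the boundary visits.

\begin{Corollary}\label{forward}
Let $\kappa\ge8$, and let $\eta$ be a forward chordal SLE$_\kappa$ in $\HH$ from $0$ to $\infty$. Let $\Lambda$ be the set of pairs of endpoints of the intervals $\eta([0,t])\cap\R$, $t>0$. Then $\Lambda^\dagger$ has the same distribution as $\Lambda$.
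\end{Corollary}

Sheffield \cite{She} described the welding for $\kappa<4$ in terms of quantum boundary length. Quantum zippers for $\kappa>4$ appear in \cite{DMS,Ang}, and Ang and Yu \cite{AY} used them to prove that whole-plane SLE$_\kappa$ is reversible for $\kappa>8$. The recent work on SLE welding measures in \cite{Fan,CHY} concerns $\kappa\le4$. Zhan \cite{Ztip} related the backward flow to whole-plane SLE$(\kappa;\kappa+2)$, and the link between the tip of SLE and SLE$(\kappa;-8)$ is found in \cite{DMS,Zdec}. We are not aware of an earlier symmetry statement for the welding with $\kappa>4$.

The proof of Theorem \ref{main} uses neither quantum gravity nor imaginary geometry. It has two steps. First we show that the mixed moments of the Schwarzian derivative of $F$ are real analytic functions of $\kappa\in(0,\infty)$. The symmetry of $F$ for $\kappa<4$ therefore propagates to all $\kappa$. Differential equations for moments of SLE maps are a familiar tool \cite{BS,Lou,DNNZ}; here we use them only to control the dependence on $\kappa$.

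Second, we add the swallowing order of $n$ real points, by induction on $n$. For this we use the local commutation relation of \cite{RZ}, which holds for all $\kappa$ and goes back to the methods of \cite{Dub,Zrev}. The marked points keep the two commuting flows apart, so we never have to understand what happens when the flows meet.

For $\kappa>4$, parts (ii) and (iii) of Theorem \ref{trace}, and part (i) when $\kappa<8$, rely on theorems of Miller and Sheffield \cite{MS4} about whole-plane SLE$(\kappa;\rho)$. Our contribution there is an exact identity that transfers these theorems to $\beta$ with its given normalization.

\subsection{Notation}
We write $\HH$ for the upper half-plane, $\D$ for the unit disc, $\ha\C=\C\cup\{\infty\}$ and $\ha\R=\R\cup\{\infty\}$. Equality in law is denoted by $\eqd$. A dilation is a map $z\mapsto rz$ with $r>0$. A map applied to a tuple acts on each entry. Results of \cite{RZ,Ztip,Zdec,Zdual} are numbered as in the arXiv versions.

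Section \ref{prelim} collects basic properties of the backward flow. Section \ref{analytic} proves the analyticity in $\kappa$ and the symmetry of $F$. Section \ref{comm} completes the proof of Theorem \ref{main}. Section \ref{rev} proves Theorem \ref{trace} and Corollary \ref{forward}, and ends with a question.

\section{Backward Chordal SLE}\label{prelim}
\subsection{The limiting map and the global trace}
Let $k_t=f_t-\lambda(t)$ be the centered maps, and let $L_t=\HH\sem f_t(\HH)$. For $s\le t$ let $f_{t,s}$ be the flow of (\ref{flow}) from time $s$ to time $t$. The hull $L_t$ is generated by the curve $\beta_t(s)=f_{t,s}(\lambda(s))$, $0\le s\le t$. For fixed $t$, the time-reversal of $\beta_t-\lambda(t)$ is a forward SLE$_\kappa$ stopped at time $t$.

The following holds almost surely for each $\kappa>0$, by \cite[Section 3.3, Lemmas 6.3 and 6.5]{RZ}. There are conformal maps $F_t$ from $\HH$ onto domains $D_t$ such that
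\begin{equation}\label{compat}
F_s=F_t\circ f_{t,s}\quad(s\le t),\qquad \bigcup_{t\ge0}D_t=\C.
\end{equation}
This family is unique up to a common affine map. The map $F=F_0$ has a finite continuous extension to $\HH\cup\R$, and we require $F(0)=0$ and $F(i)=i$. For each $s$ we have $\beta_t([0,s])\subset\HH$ when $t$ is large, and $\beta(s)=F_t(\beta_t(s))$ defines a continuous curve with $\beta(0)=0$.

The uniqueness has two consequences that we use repeatedly.

\emph{Scaling.} The driving function $r^{-1}\lambda(r^2t)$ produces the map $iF(r\,\cdot)/F(ir)$, the curve $i\beta/F(ir)$, and the swallowing times $r^{-2}\tau_{rx}$.

\emph{Markov property.} Let $T$ be a finite stopping time. Let $\til F$ and $\til\tau$ be produced by $\lambda(T+\cdot)-\lambda(T)$, which is independent of the past. Then, for some affine map $A$,
\begin{equation}\label{markov}
F=A\circ\til F\circ k_T,\qquad\text{and}\qquad \tau_x=T+\til\tau_{k_T(x)}\quad\text{if }\tau_x>T.
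\end{equation}

\begin{Lemma}\label{basic}
Almost surely $\beta(t)\to\infty$ as $t\to\infty$, $F(z)\to\infty$ as $z\to\infty$, and $F(\HH)$ is the only unbounded component of $\C\sem\beta$. If $\kappa\le4$ or $\kappa\ge8$, then $\beta=\C\sem F(\HH)$. If $\kappa\le4$, then $\beta$ is simple.
\end{Lemma}
\begin{proof}
The set $f_{t,s}(\HH)$ is the unbounded component of $\HH\sem\beta_t([s,t])$. Applying $F_t$ and letting $t\to\infty$, we see that $D_s$ is disjoint from $\beta([s,\infty))$ and that $\C\cap\pa D_s\subset\beta$. In particular $D_0$ is a component of $\C\sem\beta$. Since the $D_s$ exhaust $\C$, we get $\beta(t)\to\infty$. As $z\to\infty$, the point $F(z)=F_t(f_t(z))$ leaves every compact subset of $D_t$, for every $t$. So $F(z)\to\infty$.

Any other component of $\C\sem\beta$ meets some $D_n$ and avoids $\pa D_n$. It is thus contained in $D_n\sem D_0=F_n(L_n)$. This set is bounded, because $F_n$, like $F$, is finite and continuous on $\HH\cup\R$. If $\kappa\le4$ or $\kappa\ge8$, the hull $L_n$ is contained in the curve $\beta_n$, which is simple in the first case \cite{RS,LSW}. This gives the last two statements.
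\end{proof}

\subsection{Swallowing times}
\begin{Lemma}\label{tau}
Almost surely $\tau_x$ is finite, is strictly increasing in $|x|$ on each half-line, and tends to $0$ as $x\to0$ and to $\infty$ as $|x|\to\infty$. For fixed distinct $x,y\in\R\sem\{0\}$, almost surely $\tau$ is continuous at $x$ and $\tau_x\ne\tau_y$.
\end{Lemma}
\begin{proof}
The process $|k_t(x)|/\sqrt\kappa$ is a Bessel process of dimension $1-4/\kappa$, so $0<\tau_x<\infty$. If $0<x<y$, then $k_t(y)-k_t(x)$ increases up to time $\tau_x$, so $\tau_x<\tau_y$. The negative half-line is symmetric. The two limits and the continuity at a fixed point follow from monotonicity and $\tau_x\eqd x^2\tau_1$.

It remains to exclude $\tau_x=\tau_y$ for $y<0<x$. Put $R=k_t(x)-k_t(y)$ and $X=k_t(x)/R\in(0,1)$. In the time scale $du=dt/R^2$ we have
$$dX=\Big(\frac2{1-X}-\frac2X\Big)du-\sqrt\kappa\,d\ha B,\qquad d\log R=-\Big(\frac2X+\frac2{1-X}\Big)du,$$
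where $\ha B$ is a Brownian motion. The diffusion $X$ exits $(0,1)$ in finite time. Up to that time one of $1/X$ and $1/(1-X)$ is bounded, and the first equation shows that the other is integrable. Hence $R$ is still positive at time $\tau_x\wedge\tau_y$.
\end{proof}

By the lemma, $a_t$ and $b_t$ are continuous and monotone, and they run from $0$ to $-\infty$ and $+\infty$, respectively. Define $\tau^\dagger_x=1/\tau_{h(x)}$.

\begin{Lemma}\label{order}
The welding $\Gamma$ is a measurable function of the relative order of the times $\tau_x$ with $x$ rational. The same function, applied to the times $\tau^\dagger_x$, gives $\Gamma^\dagger$.
\end{Lemma}
\begin{proof}
Let $Q_+$ (resp.\ $Q_-$) be the set of rational points $(y,x)$ of the quadrant $(-\infty,0)\times(0,\infty)$ with $\tau_x<\tau_y$ (resp.\ $\tau_x>\tau_y$). We claim that $\Gamma=\lin{Q_+}\cap\lin{Q_-}$, with closures taken in the quadrant.

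Rational points of the quadrant with $y<a_t$ and $x<b_t$ lie in $Q_+$, and those with $y>a_t$ and $x>b_t$ lie in $Q_-$. So $\Gamma$ lies in both closures. If $(y,x)\notin\Gamma$, the path $(a_t,b_t)$ leaves the rectangle $[y,0]\times[0,x]$ at a point other than $(y,x)$. Hence for some $t$ either $a_t>y$ and $b_t>x$, or $a_t<y$ and $b_t<x$. A neighborhood of $(y,x)$ then misses $Q_-$ or $Q_+$, respectively. This proves the claim.

Finally, the homeomorphism $(y,x)\mapsto(h(x),h(y))$ of the quadrant carries $Q_\pm$ onto the corresponding sets for $\tau^\dagger$.
\end{proof}

\section{Analytic Continuation in $\kappa$}\label{analytic}
\subsection{Moments of the Schwarzian derivative}
Let $\mathcal S$ denote the Schwarzian derivative, and let $\Psi=\mathcal SF$. The Kraus--Nehari bound $|\Psi(z)|\le\frac32(\Imm z)^{-2}$ for conformal maps and Cauchy's estimates give deterministic bounds
\begin{equation}\label{nehari}
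|\Psi^{(k)}(z)|\le C_k(\Imm z)^{-k-2},\qquad k\ge0.
\end{equation}

Let $P$ be a monomial in the variables $\Psi^{(k)}(z)$ and $\lin{\Psi^{(k)}(z)}$, $k\ge0$. Give both variables of order $k$ the weight $k+2$. Let $p$ be the total weight of the holomorphic factors of $P$, and $q$ that of the antiholomorphic factors. We call $w=p+q$ the weight of $P$. Let $M_P(z)$ be the expectation of $P$. By (\ref{nehari}) and scaling, $M_P$ is smooth in $\HH$ and
\begin{equation}\label{homog}
|M_P(z)|\le C_P(\Imm z)^{-w},\qquad M_P(rz)=r^{-w}M_P(z).
\end{equation}
So $M_P$ is determined by the bounded smooth function
$$m_P(u)=M_P(\sinh u+i),\qquad u\in\R.$$

\begin{Lemma}\label{ode}
Let $P$ have weight $w>0$. Then
\begin{equation}\label{odeeq}
(\mathcal L_\kappa+V_P)\,m_P=-\sum_{P'}c_{P,P'}\,m_{P'},\qquad \mathcal L_\kappa=\frac\kappa4\,\pa_u^2-\Big(2+\frac\kappa4\Big)\tanh u\;\pa_u,
\end{equation}
where the sum is over the finitely many monomials of weight less than $w$. The functions $V_P$ and $c_{P,P'}$ are continuous, do not depend on $\kappa$, and are $O(1/\cosh u)$. Moreover, $\Ree V_P=-2w/\cosh^2u$.
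\end{Lemma}
\begin{proof}
By (\ref{markov}) and the chain rule, $\Psi$ has the same law as
$$\mathcal Sf_t+(f_t')^2\cdot\til\Psi\circ(f_t-\lambda(t)),$$
where $\til\Psi$ is a copy of $\Psi$ independent of $\lambda$. Evaluate $P$ on this function at $z=x+iy$, apply It\^o's formula given $\til\Psi$, take expectations, and differentiate at $t=0$. This is justified by (\ref{nehari}): since $\Imm f_t(z)\ge y$, all terms have deterministic bounds for $t\le1$.

The driving function contributes $\frac\kappa2\pa_x^2M_P$. The motion of $f_t$ changes $\til\Psi$ at the rate $v\til\Psi'+2v'\til\Psi+v'''$, where $v(z)=-2/z$. The $k$-th derivative of this expression is
$$v\til\Psi^{(k+1)}+(k+2)v'\til\Psi^{(k)}+\sum_{j<k}\alpha_{k,j}\,z^{-(k-j+2)}\til\Psi^{(j)}+\alpha_k\,z^{-(k+4)},$$
with absolute constants $\alpha_{k,j}$ and $\alpha_k$. Each term after the first two lowers the weight by some $d\ge1$ and carries the factor $z^{-d-2}$. Therefore
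$$\Big(\frac\kappa2\pa_x^2-\frac2z\pa_z-\frac2{\bar z}\pa_{\bar z}+\frac{2p}{z^2}+\frac{2q}{\bar z^2}\Big)M_P+\sum_{P'}C_{P,P'}M_{P'}=0.$$
Here $P'$ has weight $w-d$ with $d\ge1$, and $C_{P,P'}$ is a linear combination of $z^{-d-2}$ and $\bar z^{-d-2}$ with coefficients independent of $\kappa$.

The first order part of the operator equals $|z|^{-2}(-2x\pa_x+2y\pa_y)$. On the line $y=1$, homogeneity gives $\pa_yM_P=-wM_P-x\pa_xM_P$. Multiplying by $|z|^2/2$, we obtain on this line
$$\Big(\frac\kappa4(1+x^2)\pa_x^2-2x\pa_x+p\,\frac{\bar z}z+q\,\frac z{\bar z}-w\Big)M_P+\sum_{P'}\frac{|z|^2}2C_{P,P'}M_{P'}=0.$$
Substitute $x=\sinh u$, so that $|z|=\cosh u$. This gives (\ref{odeeq}) with $V_P=-2ip/z+2iq/\bar z$ and $c_{P,P'}=|z|^2C_{P,P'}/2$, and these functions have the stated properties.
\end{proof}

\subsection{Analyticity}
Let $\mathcal Y$ be the Banach space of continuous functions $R:\R\to\C$ for which $\|R\|=\sup_u e^{|u|/2}|R(u)|$ is finite. Let $\mathcal X$ be the Banach space of $C^2$ functions $g$ with $g',g''\in\mathcal Y$, normed by $|g(0)|+\|g'\|+\|g''\|$. The elements of $\mathcal X$ are bounded. The operator $\mathcal L_\kappa$, and multiplication by $V_P$ or $c_{P,P'}$, are bounded from $\mathcal X$ to $\mathcal Y$.

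\begin{Lemma}\label{fredholm}
Let $\kappa>0$, and let $P$ have positive weight. The only bounded $C^2$ solution of $(\mathcal L_\kappa+V_P)g=0$ is $g=0$. The operator $\mathcal L_\kappa+V_P:\mathcal X\to\mathcal Y$ is invertible.
\end{Lemma}
\begin{proof}
With $\omega(u)=(\cosh u)^{-1-8/\kappa}$ we have $\mathcal L_\kappa g=\frac\kappa4\,\omega^{-1}(\omega g')'$. If $g$ is a bounded solution, then
$$\mathcal L_\kappa|g|^2=2\Ree(\bar g\,\mathcal L_\kappa g)+\frac\kappa2|g'|^2\ge\frac{4w}{\cosh^2u}\,|g|^2\ge0.$$
So $|g|^2$ is a bounded convex function of the variable $\int_0^u\omega^{-1}$, which ranges over all of $\R$. It is therefore constant, and the inequality forces $g=0$.

The kernel of $\mathcal L_\kappa$ in $\mathcal X$ consists of the constants. Its range is $\{R\in\mathcal Y:\int_\R R\omega=0\}$. Indeed, this condition is necessary because $\omega g'$ vanishes at $\pm\infty$. If it holds, then
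$$g'(u)=\frac4{\kappa\,\omega(u)}\int_{-\infty}^uR\omega=-\frac4{\kappa\,\omega(u)}\int_u^\infty R\omega$$
is $O(e^{-|u|/2})$ and gives a solution of $\mathcal L_\kappa g=R$. The equation then shows that $g''\in\mathcal Y$. Thus $\mathcal L_\kappa$ is a Fredholm operator of index $0$.

Since $e^{|u|/2}V_P(u)\to0$ as $|u|\to\infty$, multiplication by $V_P$ is compact from $\mathcal X$ to $\mathcal Y$, by the Arzel\`a--Ascoli theorem. So $\mathcal L_\kappa+V_P$ also has index $0$. It is injective by the first paragraph, and hence invertible.
\end{proof}

\begin{Proposition}\label{analyticity}
For every monomial $P$, the moment $M_P(i)$ is a real analytic function of $\kappa\in(0,\infty)$.
\end{Proposition}
\begin{proof}
We show by induction on the weight that $m_P\in\mathcal X$, and that $\kappa\mapsto m_P$ is real analytic with values in $\mathcal X$. This is clear for $P=1$.

Let $w>0$. By induction, the right side $R_P$ of (\ref{odeeq}) is a real analytic $\mathcal Y$-valued function of $\kappa$. The operators $\mathcal L_\kappa+V_P$ are invertible and depend affinely on $\kappa$. By the Neumann series, their inverses are real analytic in $\kappa$. Finally, $m_P$ and $(\mathcal L_\kappa+V_P)^{-1}R_P$ are both bounded $C^2$ solutions of (\ref{odeeq}), so they coincide by Lemma \ref{fredholm}. To conclude, note that $M_P(i)=m_P(0)$.
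\end{proof}

\begin{Theorem}\label{map}
For every $\kappa>0$ we have $F^\dagger\eqd F$.
\end{Theorem}
\begin{proof}
By Lemma \ref{basic}, both $F$ and $F^\dagger$ fix $0$, $i$ and $\infty$. First let $\kappa<4$. Then $F$ is the unique conformal map of $\HH$ onto the complement of the simple curve $\beta$ that fixes $0$ and $i$, and $F^\dagger$ is obtained from $\beta^\dagger$ in the same way. By \cite[Theorem 1.2]{RZ} these two curves have the same law as sets. So $F^\dagger\eqd F$.

For any $\kappa$, the Schwarzian derivative of $F^\dagger$ is $\Psi^\dagger(z)=z^{-4}\Psi(-1/z)$. Since $h(i)=i$, each derivative of $\Psi^\dagger$ at $i$ is a fixed finite linear combination of derivatives of $\Psi$ at $i$. By Proposition \ref{analyticity}, the difference between a mixed moment of the derivatives of $\Psi^\dagger$ at $i$ and the same moment for $\Psi$ is real analytic in $\kappa$. It vanishes on $(0,4)$, and hence on $(0,\infty)$.

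By (\ref{nehari}) these derivatives are bounded random variables, so their joint law is determined by the moments. Thus $\Psi^\dagger\eqd\Psi$. A conformal map that fixes $0$, $i$ and $\infty$ is determined by its Schwarzian derivative, and the theorem follows.
\end{proof}

\section{Commutation and the Symmetry of the Welding}\label{comm}
\subsection{Zipping from both ends}
Let $J\subset\R$ be a compact interval with $0$ in its interior. Let $\sigma_J$ be the first time at which an endpoint of $J$ is swallowed. To \emph{zip $J$ from $0$} means to apply the random map $k_{\sigma_J}$. This map fixes $\infty$, and it extends analytically to all real points that have not been swallowed.

Let $J'\subset\ha\R\sem\{0\}$ be a closed arc with $\infty$ in its interior. To \emph{zip $J'$ from $\infty$} means to apply $h\circ k_{\sigma_{h(J')}}\circ h$. This map fixes $0$. We say that an endpoint $e$ of $J'$ is swallowed if $\tau_{h(e)}=\sigma_{h(J')}$. By Lemma \ref{tau}, almost surely exactly one endpoint is swallowed.

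Suppose that $J\cap J'=\emptyset$. Let $k^{0\infty}$ be the map obtained by zipping $J$ from $0$ and then, with an independent Brownian motion, zipping the image of $J'$ from $\infty$. Let $k^{\infty0}$ be obtained by zipping $J'$ from $\infty$ and then, independently, the image of $J$ from $0$. In the two procedures, let $e^{0\infty}$ and $e^{\infty0}$ be the endpoint of $J'$ that is swallowed, or whose image is swallowed. The next statement is the local commutation relation of Rohde and Zhan in this language.

\begin{Proposition}[\cite{RZ}]\label{exchange}
For every $\kappa>0$, the pairs $(k^{0\infty},e^{0\infty})$ and $(k^{\infty0},e^{\infty0})$ have the same law, when the maps are taken modulo post-composition with dilations.
\end{Proposition}
\begin{proof}
Map $\HH$ onto $\D$ by a M\"obius transformation, and let $z_1,z_2,J_1,J_2$ be the images of $0,\infty,J,J'$. For every $\kappa>0$, Sections 5.1 and 5.2 of \cite{RZ} construct a coupling $\nu_{J_1,J_2}$ of two backward radial SLE$(\kappa;-\kappa-6)$ processes. They start from $z_1$ and $z_2$, with force points $z_2$ and $z_1$. Stop the $j$-th process when it swallows an endpoint of $J_j$, and let $g_j$ be its Loewner map at that time. The coupling comes with maps $\til g_1$ and $\til g_2$ that have the following properties, for $\{j,l\}=\{1,2\}$.
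\begin{enumerate}
\item[(a)] $\til g_1\circ g_2=\til g_2\circ g_1$.
\item[(b)] Given the stopped $l$-th process, $\til g_j$ is the Loewner map of a backward radial SLE$(\kappa;-\kappa-6)$ started from $g_l(z_j)$, with force point at the final driving point of the $l$-th process, and stopped when it swallows an endpoint of $g_l(J_j)$. That endpoint is the $g_l$-image of the one swallowed by the $j$-th process.
\item[(c)] The final driving point of $\til g_j$ is the final force point of $\til g_l$.
\end{enumerate}
By \cite[Corollary 4.8]{RZ}, a backward radial SLE$(\kappa;-\kappa-6)$ is a time-changed backward chordal SLE$_\kappa$ in M\"obius coordinates that put the driving point at $0$ and the force point at $\infty$. Such coordinates are unique up to dilation.

Now choose, before and after each of the four maps, coordinates in $\HH$ that put the point belonging to the first process at $0$ and the point belonging to the second at $\infty$. By (b), the two sides of (a) become $k^{\infty0}$ and $k^{0\infty}$, with the same swallowed endpoint of $J'$. By (c), the final coordinates on the two sides agree up to a dilation.
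\end{proof}

\subsection{Induction on the number of points}
Fix $m\ge4$ and a bounded continuous function $\Phi$ of $m$ distinct points of $\ha\C$ that is invariant under all M\"obius transformations. Let $z$ be an $m$-tuple of distinct points of $\HH$. Let $x=(x_1,\dots,x_n)$, $n\ge0$, be distinct points of $\R\sem\{0\}$, with arbitrary signs and in arbitrary order. Define
\begin{align*}
U_n(x;z)&=\EE\big[\Phi(F(z));\ \tau_{x_1}<\dots<\tau_{x_n}\big],\\
U_n^\dagger(x;z)&=\EE\big[\Phi(F^\dagger(z));\ \tau^\dagger_{x_1}<\dots<\tau^\dagger_{x_n}\big]=U_n\big(h(x_n),\dots,h(x_1);h(z)\big).
\end{align*}
Both functions are invariant under dilations.

Let $T=\min_j\tau_{x_j}$. If $\sigma<T$ is a stopping time, then (\ref{markov}) gives
\begin{equation}\label{mart}
U_n(x;z)=\EE\big[U_n(k_\sigma(x);k_\sigma(z))\big].
\end{equation}
At time $T$ exactly one of the points is swallowed, so
\begin{equation}\label{first}
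U_n(x;z)=\EE\big[\one\{T=\tau_{x_1}\}\,U_{n-1}(k_T(x_2,\dots,x_n);k_T(z))\big].
\end{equation}

Suppose that both signs occur among the $x_j$. Let $J'$ be the arc from $\max_jx_j$ through $\infty$ to $\min_jx_j$. Let $k^\infty$ be the map that zips $J'$ from $\infty$, and let $e$ be the swallowed endpoint. Conjugating (\ref{first}) by $h$ gives
\begin{equation}\label{last}
U^\dagger_n(x;z)=\EE\big[\one\{e=x_n\}\,U^\dagger_{n-1}(k^\infty(x_1,\dots,x_{n-1});k^\infty(z))\big].
\end{equation}

\begin{Lemma}\label{boundary}
Suppose that $(x^l;z^l)\to(x;z)$ as $l\to\infty$, where $x_j=0$ for one index $j$, the other entries of $x$ are distinct and nonzero, and the entries of $z$ are distinct points of $\HH$. Then
$$U^\dagger_n(x^l;z^l)\to\one\{j=1\}\,U^\dagger_{n-1}(x_2,\dots,x_n;z).$$
\end{Lemma}
\begin{proof}
By Lemma \ref{tau}, almost surely $\tau^\dagger_{x_j^l}\to0$, while the other times $\tau^\dagger_{x^l_i}$ converge to the distinct positive limits $\tau^\dagger_{x_i}$. Apply dominated convergence.
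\end{proof}

\begin{Proposition}\label{induction}
For every $\kappa>0$ and $n\ge0$ we have $U_n=U_n^\dagger$.
\end{Proposition}
\begin{proof}
The case $n=0$ follows from Theorem \ref{map}. Suppose that $U_{n-1}=U_{n-1}^\dagger$. If all $x_j$ have the same sign, then the events in the definitions of $U_n$ and $U_n^\dagger$ both hold exactly when $|x_1|<\dots<|x_n|$, and we are back in the case $n=0$. So assume that both signs occur, and let $J'$ be as in (\ref{last}).

Let $I$ be the closure of the component of $\R\sem\{x_1,\dots,x_n\}$ that contains $0$. For $0<r<1$ put $J=rI$ and $\sigma_r=\sigma_J$. Then $J$ is disjoint from $J'$ and contains none of the $x_j$. Write $x'=(x_1,\dots,x_{n-1})$. We claim that
\begin{align*}
\EE\big[U_n^\dagger(k_{\sigma_r}(x);k_{\sigma_r}(z))\big]
&=\EE\big[\one\{e^{0\infty}=x_n\}\,U^\dagger_{n-1}(k^{0\infty}(x');k^{0\infty}(z))\big]\\
&=\EE\big[\one\{e^{\infty0}=x_n\}\,U_{n-1}(k^{\infty0}(x');k^{\infty0}(z))\big]\\
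&=\EE\big[\one\{e=x_n\}\,U_{n-1}(k^\infty(x');k^\infty(z))\big]\\
&=U_n^\dagger(x;z).
\end{align*}
The first equality is (\ref{last}) for the configuration $(k_{\sigma_r}(x);k_{\sigma_r}(z))$. The second follows from Proposition \ref{exchange} and the induction hypothesis. For the third, condition on $k^\infty$ and use (\ref{mart}) for $U_{n-1}$. This is allowed because zipping $k^\infty(J)$ from $0$ swallows no entry of $k^\infty(x')$. The fourth equality is the induction hypothesis together with (\ref{last}).

Now let $r\uparrow1$. Since $\tau$ is almost surely continuous at the two endpoints of $I$, we have $\sigma_r\uparrow T$. Hence $(k_{\sigma_r}(x);k_{\sigma_r}(z))\to(k_T(x);k_T(z))$. Exactly one entry of $k_T(x)$ is zero, and the others are distinct. By Lemma \ref{boundary} and dominated convergence,
$$U_n^\dagger(x;z)=\EE\big[\one\{T=\tau_{x_1}\}\,U^\dagger_{n-1}(k_T(x_2,\dots,x_n);k_T(z))\big].$$
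By the induction hypothesis and (\ref{first}), the right side equals $U_n(x;z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Consider the cross-ratios of the values of $F$ on a countable dense subset of $\HH$, together with the order of the times $\tau_x$ for rational $x$. By Proposition \ref{induction}, these data have the same joint law as the corresponding data for $F^\dagger$ and $\tau^\dagger$. The cross-ratios determine $F$ and $F^\dagger$, because both maps are continuous and fix $0$, $i$ and $\infty$. The orders determine $\Gamma$ and $\Gamma^\dagger$, by Lemma \ref{order}.
\end{proof}

\noindent{\bf Remark.} For $\Phi\equiv1$ the case $n=0$ is trivial. So the symmetry of $\Gamma$ alone does not depend on Section \ref{analytic} or on removability, and it uses only the local coupling of \cite{RZ}.

\section{Reversibility of the Global Trace}\label{rev}
\subsection{Comparison with whole-plane SLE}
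Let $\gamma$ be the time-reversal of a whole-plane SLE$(\kappa;\kappa+2)$ from $\infty$ to $0$. Thus $\gamma$ runs from $0$ to $\infty$, and its law is invariant under multiplication by nonzero complex numbers. The following coupling is assembled from results of Zhan.

\begin{Lemma}\label{couple}
Let $\kappa>0$. One can couple $\gamma$ with $(\beta,F)$ so that, for a random affine map $A$, the curve $A^{-1}\circ\gamma$ consists of a bounded curve followed by $\beta$. In this coupling there is a conformal map $\varphi$ of $\HH$ into $\HH$, with $\varphi(z)-z$ bounded, such that $G=A\circ F\circ\varphi$ maps $\HH$ onto the only unbounded component of $\C\sem\gamma$, with $G(0)=0$ and $G(\infty)=\infty$.
\end{Lemma}
\begin{proof}
Let $z_0=e^{i\Theta}$, where $\Theta$ is independent of $\lambda$ and has density proportional to $(\sin\theta)^{2+8/\kappa}$ on $(0,\pi)$. Map $(\HH,z_0)$ onto $(\D,0)$ with an independent uniform rotation. By \cite[Corollary 4.8]{RZ}, the backward chordal process becomes a time-changed backward radial SLE$(\kappa;-\kappa-6)$. The angle between its driving point and force point starts at $2\Theta$. This is the stationary distribution of the angle, which is a radial Bessel process of dimension $3+8/\kappa$.

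By Lemmas 3.2, 4.1 and 4.2 of \cite{Ztip}, which hold for all $\kappa>0$, the normalized trace of this stationary process, run backwards, is a whole-plane SLE$(\kappa;\kappa+2)$ from $\infty$ to $0$ stopped at time $0$. By the uniqueness in (\ref{compat}), that trace is $A\circ\beta$ for an affine map $A$ with $A(F(z_0))=0$.

We complete the whole-plane curve by adding $A\circ F\circ\eta$, where $\eta$ is a forward radial SLE$(\kappa;\kappa+2)$ in $\HH$ from $0$ to $z_0$ with force point $\infty$. By \cite{SW}, $\eta$ is a chordal SLE$(\kappa;-8)$ with force point $z_0$. By \cite[Proposition 3.1]{Zdec}, it converges to $z_0$ at a finite capacity time, and its driving function has a finite limit. So $\eta$ and $F\circ\eta$ are bounded, and $z_0$ is the tip of the final hull $K$ of $\eta$.

Let $\varphi$ map $\HH$ conformally onto $\HH\sem K$ with $\varphi(0)=z_0$ and $\varphi(z)/z\to1$ at $\infty$. Then $\varphi(z)-z$ is bounded. The remaining claims follow from Lemma \ref{basic}.
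\end{proof}

The curve $\gamma$ visits $0$ and $\infty$ only at its two ends. Hence each of these points has only one preimage under $G$. Indeed, a geodesic joining two preimages would be mapped to a Jordan curve that meets $\gamma$ only at that point and separates the rest of $\gamma$, which is connected.

So $\gamma$ determines $G$ up to precomposition with a dilation: $G$ uniformizes the only component of $\ha\C\sem\gamma$ that has both $0$ and $\infty$ on its boundary, and it fixes these two points. In particular, the map attached in this way to $\gamma^\dagger$ is $G^\dagger=h\circ G\circ h$.

We consider pairs $(\xi,H)$, where $\xi$ is a curve from $0$ to $\infty$ and $H$ is a conformal map of $\HH$ into $\C\sem\{0\}$. For curves we use the uniform spherical distance, minimized over reparametrizations. For maps we use a standard metric of locally uniform convergence. Define
$$N_r(\xi,H)=\Big(\frac{i\,\xi}{H(ir)},\ \frac{i\,H(r\,\cdot)}{H(ir)}\Big),\qquad r>0.$$
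The next identity says that $(\beta,F)$ is the whole-plane curve seen from a typical point of the hyperbolic geodesic between its two ends.

\begin{Proposition}\label{palm}
For every $\kappa>0$ there is $c\in(0,\infty)$ such that, for all measurable $\chi\ge0$,
\begin{equation}\label{palmeq}
\EE\chi(\beta,F)=c\,\EE\int_0^\infty\chi\big(N_r(\gamma,G)\big)\,\one\{1\le|G(ir)|<e\}\,\frac{dr}r.
\end{equation}
\end{Proposition}
\begin{proof}
It suffices to treat bounded uniformly continuous $\chi\ge0$. The pair $N_r(\beta,F)$ is produced by $r^{-1}\lambda(r^2\cdot)$, and Brownian scaling is a mixing flow. So almost surely
\begin{equation}\label{erg1}
\frac1s\int_0^s\chi\big(N_{e^u}(\beta,F)\big)\,du\to\EE\chi(\beta,F),\qquad s\to\infty.
\end{equation}

Since $F$ omits $0$, Koebe's theorem gives
\begin{equation}\label{koebe}
|F'(z)/F(z)|\le2/\Imm z.
\end{equation}
Thus $\log|F(ie^n)|$ is the sum of $n$ terms of a bounded stationary ergodic sequence. It tends to $\infty$ by Lemma \ref{basic}. Sums of a stationary sequence that tend to $\infty$ almost surely grow at least linearly \cite{Kes}. Together with the ergodic theorem and (\ref{koebe}), this gives a constant $c\in(0,2]$ such that almost surely
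\begin{equation}\label{erg2}
s^{-1}\log|F(ie^s)|\to c,\qquad s\to\infty.
\end{equation}

Now use the coupling of Lemma \ref{couple}. Since $\varphi(z)-z$ is bounded, (\ref{koebe}) shows that $F(\varphi(rz))/F(rz)\to1$ locally uniformly in $\HH$ as $r\to\infty$. Also $F(ir)\to\infty$. After division by $F(ir)$, the bounded initial piece of $A^{-1}\circ\gamma$ shrinks to a point, and the translation part of $A$ becomes negligible. So the distance between $N_r(\gamma,G)$ and $N_r(\beta,F)$ tends to $0$. It follows that the limits (\ref{erg1}) and (\ref{erg2}) are unchanged if $(\beta,F)$ is replaced by $(\gamma,G)$ on their left sides.

For $j\ge0$ put
$$Y_j=\int_\R\chi\big(N_{e^u}(\gamma,G)\big)\,\one\{e^j\le|G(ie^u)|<e^{j+1}\}\,du.$$
This is a function of $\gamma$ alone, and $Y_j(\gamma)=Y_0(e^{-j}\gamma)$. So $(Y_j)$ is a stationary sequence. By (\ref{erg2}) for $G$, and because $G(0)=0$, the set $\{u:1\le|G(ie^u)|<e^n\}$ differs from $[0,n/c]$ by a set of measure $o(n)$. Hence, by (\ref{erg1}) for $(\gamma,G)$, almost surely
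$$\frac1n\sum_{j<n}Y_j\to c^{-1}\,\EE\chi(\beta,F).$$
By the ergodic theorem for nonnegative stationary sequences, this constant limit equals $\EE Y_0$. This is (\ref{palmeq}).
\end{proof}

\subsection{Proofs of Theorem \ref{trace} and Corollary \ref{forward}}
We use two results of Miller and Sheffield, stated here for the weight $\rho=\kappa+2$.

\begin{Proposition}[\cite{MS4}]\label{MS}
\begin{enumerate}
\item[(a)] If $4<\kappa\le8$, then $\gamma^\dagger\eqd\gamma$.
\item[(b)] If $\kappa\ge8$, then $\gamma$ fills the closure of a Jordan domain that has $0$ and $\infty$ on its boundary. Given this domain, $\gamma$ is a chordal SLE$_\kappa$ in it from $0$ to $\infty$.
\end{enumerate}
\end{Proposition}

Part (a) is \cite[Theorem 1.20]{MS4}, which covers all $\rho\ge\kappa/2-4$. Part (b) comes from whole-plane duality \cite[Theorem 1.15 and Section 4.2]{MS4}, as follows. Put $\kappa^*=16/\kappa\le2$. One outer boundary of the whole-plane curve is a whole-plane SLE$(\kappa^*;\kappa^*+2)$. Given it, the other is a chordal SLE$(\kappa^*;-\kappa^*/2,3\kappa^*/2)$. All these weights are at least $\kappa^*/2-2$, so the two boundaries are simple and meet only at $0$ and $\infty$. Given both, the curve from $\infty$ to $0$ is a chordal SLE$(\kappa;\kappa/2-4,\kappa/2-4)$ between them. By \cite[Theorem 1.19]{MS4}, its time-reversal is a chordal SLE$_\kappa$.

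\begin{proof}[Proof of Theorem \ref{trace}]
If $\kappa\le4$ or $\kappa\ge8$, then $\beta=\C\sem F(\HH)$ by Lemma \ref{basic}, and (i) follows from Theorem \ref{map}. If $\kappa\le4$, then $\beta$ is simple and so is determined by its range. Hence $\beta^\dagger\eqd\beta$.

Let $4<\kappa\le8$. Since $G^\dagger(ir)=-1/G(i/r)$, we have
$$N_r(\gamma^\dagger,G^\dagger)=\big(N_{1/r}(\gamma,G)\big)^\dagger,$$
where $\dagger$ acts on both entries of a pair. Apply (\ref{palmeq}) to the function $\chi(\xi^\dagger,H^\dagger)$, and substitute $r\mapsto1/r$. This gives
$$\EE\chi(\beta^\dagger,F^\dagger)=c\,\EE\int_0^\infty\chi\big(N_r(\gamma^\dagger,G^\dagger)\big)\,\one\{e^{-1}<|G^\dagger(ir)|\le1\}\,\frac{dr}r.$$
By Proposition \ref{MS}(a), we may remove the daggers on the right. By scale invariance, we may then replace the indicator by $\one\{1<|G(ir)|\le e\}$. The function $|G(ir)|$ is real analytic and not constant, so its level sets are Lebesgue null. The right side therefore equals $\EE\chi(\beta,F)$. Thus $\beta^\dagger\eqd\beta$ for all $\kappa\le8$. This also gives the remaining cases of (i).

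Let $\kappa\ge8$. The Jordan domain in Proposition \ref{MS}(b) is $\ha\C\sem\lin{G(\HH)}$. It determines $G$ up to a dilation of $\HH$, and the integral in (\ref{palmeq}) does not depend on that dilation. In (\ref{palmeq}), both the indicator and the factor $i/G(ir)$ that multiplies the curve depend only on $G$. Condition on this domain and use the conformal invariance of chordal SLE$_\kappa$. We find that $\Omega=\ha\C\sem\lin{F(\HH)}$ is almost surely a Jordan domain, and that given $F$ the curve $\beta$ is a chordal SLE$_\kappa$ in $\Omega$ from $0$ to $\infty$. This proves (iii).

Finally let $\kappa>8$. Given its range, $\beta$ is a chordal SLE$_\kappa$. Given its range, $\beta^\dagger$ is the time-reversal of a chordal SLE$_\kappa$. If $\beta^\dagger\eqd\beta$, then chordal SLE$_\kappa$ would be reversible, contrary to \cite[Corollary 5.1]{Zdual}. This completes the proof of (ii).
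\end{proof}

\begin{proof}[Proof of Corollary \ref{forward}]
Let $\psi$ map $\HH$ conformally onto $\Omega$, fixing $0$ and $\infty$. Then $\theta=\psi^{-1}\circ F$ is a decreasing homeomorphism of $\R$ that fixes $0$. Normalize $\psi$ by $|\theta(1)\theta(-1)|=1$. By Theorem \ref{trace}(iii), $\eta=\psi^{-1}\circ\beta$ is a chordal SLE$_\kappa$ in $\HH$, up to a time change.

Fix a rational $t>0$. By the Markov property $D_t$, like $D_0$, is a Jordan domain, so $F_t$ is injective on $\lin\HH$. We have $\beta([0,t])=F_t(\lin{L_t})$ and $F=F_t\circ f_t$. For real $x$, the point $f_t(x)$ lies in $\lin{L_t}$ exactly when $x\in[a_t,b_t]$. Hence
$$\{x\in\R:F(x)\in\beta([0,t])\}=[a_t,b_t].$$
By monotonicity and the continuity of $a_t$ and $b_t$, this holds for all $t>0$. Therefore
$$\Lambda=\{(\theta(b),\theta(a)):(a,b)\in\Gamma\}.$$
This expresses $\Lambda$ as a measurable function of $(F,\Gamma)$. The normalized homeomorphism attached to $F^\dagger$ is $h\circ\theta\circ h$, so the same function takes $(F^\dagger,\Gamma^\dagger)$ to $\Lambda^\dagger$. The corollary now follows from Theorem \ref{main}.
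\end{proof}

We have not treated the second question of \cite{RZ}, which asks for some form of reversibility of backward radial SLE$_\kappa$. The present results suggest another question. For $\kappa>8$, the curve $\eta$ in Corollary \ref{forward} and its reversal $\eta^\dagger$ have different laws, but they can be coupled so that they visit the boundary in the same order.

\begin{Question}
Is there an explicit transformation of SLE$_\kappa$ curves, $\kappa>8$, that realizes such a coupling?
\end{Question}

\end{document}
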